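\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{{\mathbb E}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\renewcommand{\d}{\partial}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\tp}{top}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\subs}[1]{\par\refstepcounter{subsection}\medskip\noindent
  {\it\thesubsection.\ #1.}\ \ignorespaces}
\newcommand{\subsempty}{\par\refstepcounter{subsection}\medskip\noindent
  {\it\thesubsection.}\ \ignorespaces}

\title{Morse theory on manifolds with boundary.\\
A short proof of Pushkar's normal form theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A strong Morse function on a compact manifold with boundary determines a pair of chain complexes with an ordered basis. Pushkar found a normal form for such pairs up to weak equivalence. We give a short self-contained proof of his theorem over any field. It uses a single Barannikov reduction and reads off the summands from one conjugation identity.
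\end{abstract}

\section*{Introduction}

\subsempty
On a closed manifold, the Morse complex of a function with distinct critical values has a canonical form over a field. After a triangular change of basis, its differential just matches some of the critical points in pairs. This is a theorem of Barannikov \cite{B}. The present paper concerns its analogue for manifolds with boundary, due to Pushkar \cite{P}.

Let $F$ be a strong Morse function on a compact manifold $M$. This means that $F$ has no critical points on $\d M$, that $F$ and $F|_{\d M}$ are Morse, and that no two of their critical points share a value. In \cite{P} such a function is assigned a complex with an ordered basis $A$, and a subcomplex spanned by the set $B$ of critical points of $F|_{\d M}$. The outward directed points form a subset $C\subset B$, and each of them appears in the boundary of the next element of $A$.

\subs{The normal form}
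The main theorem of \cite{P} (Theorem~2.3 there, Theorem~\ref{main} here) is purely algebraic. It says that differentials of this kind fall into finitely many classes of weak equivalence, and that each class contains exactly one direct sum of pairs from an explicit list.

The proof in \cite{P}, the only one known to us, has three stages. The differential is first made ``quasi-elementary'' (Section~3 there). Its superfluous matrix entries are then removed one at a time, in five cases (Section~4.2). Finally the summands are identified from tables of sixteen types of vertices, of their neighbourhoods, and of the ``bases'' of connected components (Section~4.3).

\subs{Plan of the proof}
Reorder $A$ so that $B$ comes first. Weak equivalence then becomes ordinary triangular conjugacy, so the Barannikov form $e$ for the new order is a complete invariant. It remains to see which $e$ occur. Every class contains a differential of the form
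$$
e+he-eh,
$$
and this formula gives three restrictions on $e$ (Lemma~\ref{rules}). They force the pairs of $e$ to line up in nested chains, which have the shapes in the list (Lemma~\ref{components}). We then write down the corresponding direct sum and check that it has the same invariant (Lemma~\ref{recognition}). Quasi-elementary differentials, the elimination process and the tables are not needed.

\subs{Previous results and borrowed ideas}
The theorem, its definitions and the list of summands are Pushkar's. Three ingredients of our argument also occur in \cite{P}. The reordering is used in Section~3.9 there to prove that one auxiliary map is an invariant. Identity~(\ref{parallel}) below corresponds to his Lemma~4.1. Nesting is used in his Section~4.3 for those parts of the summands that the tables do not cover. What we add is the use of the reordered form as a complete invariant, and the direct derivation of the whole list from it.

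Lemma~\ref{barannikov} is Barannikov's theorem. Its proof is included for completeness. It follows the minimax description of the pairing \cite{LNV,L} and the column reduction of persistent homology \cite{ELZ}. Formula~(\ref{homotopy}) is the usual relation between chain homotopies and isomorphisms of mapping cones. No result is used without proof.

\section{$M$-pairs and models. Statement of the theorem}

\subs{The set $\D_{A,B,C}$}
Fix a field $\E$, a finite $\mathbb Z$-graded set $A$ with a linear order $\prec$, and subsets $C\subset B\subset A$. Let $\E(A)$ be the graded vector space with basis $A$. We write $\langle v,a\rangle$ for the coefficient of $a$ in $v$, and say that $a$ \emph{appears} in $v$ if this coefficient is nonzero. Elements of $B$ are called \emph{left}, and those of $A\setminus B$ \emph{right}.

An \emph{$M$-differential} is an operator $\d$ on $\E(A)$ of degree $-1$ such that $\d^2=0$ and only elements preceding $a$ appear in $\d a$. The set $\D=\D_{A,B,C}$ consists of the $M$-differentials that preserve $\E(B)$ and satisfy the following condition: each $c\in C$ has an immediate successor $c_+$ in $A$, this successor is right, and $c$ appears in $\d c_+$.

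We assume throughout that $\D\ne\varnothing$. The sets $\{c,c_+\}$, $c\in C$, are called \emph{links}. They are pairwise disjoint, and $\deg c_+=\deg c+1$. A quadruple $(A,B,C,\d)$ with $\d\in\D$ is an \emph{$M$-pair}.

\subs{Weak equivalence and direct sums}
Let $G$ be the group of graded automorphisms of $\E(A)$ that preserve $\E(B)$ and induce upper triangular maps on both $\E(B)$ and $\E(A)/\E(B)=\E(A\setminus B)$. Two elements of $\D$ are \emph{weakly equivalent} if they are conjugate under $G$.

If $A=A_1\sqcup\dots\sqcup A_m$ and every $\E(A_i)$ is $\d$-invariant, the $M$-pair is the \emph{direct sum} of the $M$-pairs $(A_i,B\cap A_i,C\cap A_i,\d|_{\E(A_i)})$, taken with the induced orders and gradings. Each link lies within one summand, since $c$ appears in $\d c_+$.

\subs{Gluing}
Let $\M$ and $\N$ be $M$-pairs. Suppose that the first element $b$ of $\M$ is left, the last element $a$ of $\N$ is right, neither belongs to a link, and $\deg a=\deg b+1$. To form $\M\#\N$, list the elements of $\N$ and then those of $\M$, interchange the neighbours $a$ and $b$, declare $\{b,a\}$ a link, and add $b$ to the boundary of $a$. The square of the differential is still zero, because $b$ is a cycle and $a$ appears in no boundary. We put $\M\#0=0\#\M=\M$.

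\subs{The pairs $L_k$ and $R_k$}
Put $L_0=R_0=0$. For $k\ge1$, both $L_k$ and $R_k$ have the basis $u_1,v_1,\dots,u_k,v_k$. The elements $u_i,v_i$ are left for odd $i$ in $L_k$ and for even $i$ in $R_k$. Otherwise they are right. Up to a common shift, $\deg v_i$ is $0$ on the left and $1$ on the right, and $\deg u_i=\deg v_i+1$. The differential is
\begin{equation}\label{diff}
\begin{aligned}
\d u_i&=v_i, & \d v_i&=0 &&\text{on the left},\\
\d u_i&=v_i+u_{i-1}+u_{i+1},\quad & \d v_i&=-v_{i-1}-v_{i+1}\quad &&\text{on the right}.
\end{aligned}
\end{equation}
The orders are
\begin{equation}\label{order}
\begin{aligned}
L_k:\quad& v_1\prec[v_3\prec v_2]\prec[v_5\prec v_4]\prec\dots\prec[u_3\prec u_4]\prec[u_1\prec u_2],\\
R_k:\quad& [v_2\prec v_1]\prec[v_4\prec v_3]\prec\dots\prec[u_4\prec u_5]\prec[u_2\prec u_3]\prec u_1.
\end{aligned}
\end{equation}
In both displays, symbols with index outside $\{1,\dots,k\}$ are omitted. The links are the brackets that retain both of their elements.

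\subs{The theorem}
We need five more $M$-pairs:
\begin{itemize}
\item $P$ consists of one left element $p$, and $X$ of one right element $x$;
\item $H$ consists of a left $p$ and a right $x$, with $p\prec x$, $\d x=p$ and no link;
\item $O_2$ is $H$ with $\{p,x\}$ declared a link;
\item $O_4$ is $L_2$ with the additional link $\{v_1,v_2\}$.
\end{itemize}
A \emph{model} is any of the following $M$-pairs, with $k,l\ge0$ and any shift of the grading:
$$
L_k\#R_l\ \ (k+l\ge1),\qquad L_k\#X,\qquad P\#R_l,\qquad L_k\#H\#R_l,\qquad O_4,\qquad O_2.
$$

\begin{theorem}[Pushkar]\label{main}
The set $\D_{A,B,C}$ splits into finitely many classes of weak equivalence. Each class contains exactly one differential that is a direct sum of models.
\end{theorem}

\subs{Remark}
In \cite{P} the models are defined by pictures. Our formulas were worked out from the description in the text of Sections~2 and~4 there, so their signs may differ from those in the pictures. This does not affect the theorem: the proof works for every choice of the nonzero coefficients (see~\ref{remarks}).

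\section{On elementary forms of $M$-pairs}

\subs{The second order}
Let $<$ be the order on $A$ that agrees with $\prec$ on $B$ and on $A\setminus B$, and puts all left elements before all right ones. Then $G$ is exactly the group of graded automorphisms that are upper triangular for $<$, and every $\d\in\D$ is an $M$-differential for $<$.

An $M$-differential $e$ for $<$ is \emph{elementary} if it sends each basis element to zero or to a basis element, and no basis element is obtained twice. We do not require $e\in\D$.

\begin{lemma}[Barannikov]\label{barannikov}
Every $M$-differential $\d$ for $<$ is conjugate under $G$ to exactly one elementary differential.
\end{lemma}

\begin{proof}
Let $\tp v$ be the $<$-greatest element appearing in $v$. Put $\tp 0=0$, regarded as smaller than all elements of $A$. Define
\begin{equation}\label{minimax}
e(a)=\min\{\tp\d v:\ v\text{ homogeneous},\ \tp v=a\}\in A\cup\{0\},
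\end{equation}
and choose a vector $f_a$ attaining the minimum. If $a<a'$ and $e(a)=e(a')\ne0$, then $\deg a=\deg a'$, and subtracting a multiple of $f_a$ from $f_{a'}$ lowers $\tp\d f_{a'}$. This is impossible, so no nonzero value is taken twice.

If $e(a)=b\ne0$, then $\d f_a$ is a cycle with top $b$. Hence $e(b)=0$, and we may choose $f_b=\d f_a$. Now the map $g\colon a\mapsto f_a$ belongs to $G$ and $\d g=ge$. This proves existence.

Elements of $G$ preserve $\tp$, so (\ref{minimax}) gives the same result for conjugate differentials. If $\d$ is elementary, the result is $\d$ itself, because a nonzero $\d a$ appears in $\d v$ whenever $a$ appears in $v$. This proves uniqueness.
\end{proof}

We call $e$ the \emph{elementary form} of $\d$. Thus \emph{two elements of $\D$ are weakly equivalent if and only if their elementary forms coincide}.

\subs{Arrows and bars}
Given an elementary $e$, draw an \emph{arrow} $a\to b$ whenever $e(a)=b\in A$. Distinct arrows are disjoint, since $e^2=0$. An arrow whose ends are both left or both right is a (left or right) \emph{bar}. Any other arrow goes from right to left. We name the ends of a bar as follows:
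\begin{center}
a left bar $q\to r$ has \emph{entrance} $r$ and \emph{exit} $q$;\\
a right bar $y\to z$ has \emph{entrance} $y$ and \emph{exit} $z$.
\end{center}

\begin{lemma}\label{rules}
The elementary form $e$ of any $\d\in\D$ has the following properties.
\begin{enumerate}
\item[\rm(a)] For every arrow $a\to b$ we have $b\prec a$.
\item[\rm(b)] Every link that is not an arrow contains an entrance.
\item[\rm(c)] Let $q\to r$ be a left bar and $y\to z$ a right bar. If $\{q,y\}$ or $\{r,z\}$ is a link, then $q\prec y$ and $r\prec z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\d=geg^{-1}$ with $g\in G$. Let $g_0$ be the block diagonal part of $g$ with respect to $\E(B)\oplus\E(A\setminus B)$. Then $g=g_0(1+h)$, where $h$ vanishes on $\E(B)$ and takes values in $\E(B)$.

The map $g_0$ is triangular for $\prec$ as well. Conjugation by $g_0$ therefore keeps $\d$ strictly triangular for $\prec$, and multiplies each entry next to the diagonal by a nonzero scalar. So $\d'=g_0^{-1}\d g_0$ belongs to $\D$. Since $h^2=heh=0$,
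\begin{equation}\label{homotopy}
\d'=(1+h)\,e\,(1-h)=e+he-eh.
\end{equation}

Observe that $he(a)=0$ unless $a$ is the entrance of a right bar, and that only entrances of left bars appear in $eh(a)$. Hence
$$
\langle\d'a,b\rangle=\langle ea,b\rangle\quad\text{if neither $a$ nor $b$ is an entrance.}
$$
Applied to a link, this gives (b). Applied to an arrow that is not a bar, it gives (a). For bars (a) is automatic, as the two orders agree on each side.

For bars as in (c), formula (\ref{homotopy}) gives
\begin{equation}\label{parallel}
\langle\d'y,q\rangle=\langle hz,q\rangle=-\langle\d'z,r\rangle .
\end{equation}
A link makes one of the two outer coefficients nonzero. Then both are nonzero, and so $q\prec y$ and $r\prec z$.
\end{proof}

\subs{The elementary form of a sum of models}

\begin{lemma}\label{recognition}
Let $\delta\in\D$ be a direct sum of models. The arrows of its elementary form are all the arrows $u_i\to v_i$, together with $x\to p$ in each copy of $H$ and of $O_2$.
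\end{lemma}

\begin{proof}
Let $e$ be the elementary differential with these arrows, and put $\varphi=\delta-e$. If $b$ appears in $\varphi a$, then $a$ is right, $b$ is left, and at least one of them is an entrance. Indeed, the entrances are the right $u_i$ and the left $v_i$. So the claim is visible in (\ref{diff}), and each term added by $\#$ involves $v_1\in L_k$ or $u_1\in R_l$.

For each right bar $y\to z$ put $g(z)=\delta y=z+\varphi y$. If $x$ is a right element on no bar, then $\varphi x$ is a combination of entrances of left bars. Thus $\varphi x=ew$ for some $w\in\E(B)$ of degree $\deg x$, and we put $g(x)=x-w$. Let $g$ fix the remaining basis elements. Then $g\in G$. We have $\delta g=ge$ on $\E(B)$, and
$$
\delta gy=gz=gey,\qquad \delta gz=0=gez,\qquad \delta gx=ex+\varphi x-ew=ex=gex.
$$
Hence $\delta=geg^{-1}$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\subs{The graph of arrows and links}
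For an elementary $e$, let $\Gamma(e)$ be the graph on $A$ whose edges are the arrows and the links. We regard the two kinds of edges, the order $\prec$, the grading and the sides of the vertices as part of its structure. Each vertex meets at most one arrow and at most one link.

The graph of a model means the graph of its elementary form, which is given by Lemma~\ref{recognition}. For $O_2$ and $O_4$ it is a cycle of length $2$ or $4$. For $L_k$ and $R_k$, writing $\sim$ for links, it is the path
$$
v_1\leftarrow u_1\sim u_2\to v_2\sim v_3\leftarrow\cdots
\qquad\text{or}\qquad
u_1\to v_1\sim v_2\leftarrow u_2\sim u_3\to\cdots
$$
respectively. Each $\#$ joins two paths by a link, so the graphs of all models other than $O_2$ and $O_4$ are paths.

\begin{lemma}\label{components}
If an elementary $e$ satisfies {\rm(a)--(c)}, then each connected component $K$ of $\Gamma(e)$ is the graph of exactly one model.
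\end{lemma}

\begin{proof}
The edges determine the grading of a connected graph up to a shift, so we may ignore the grading. An arrow that is also a link forms a whole component, the graph of $O_2$. Two bars $q\to r$, $y\to z$ with links $\{q,y\}$ and $\{r,z\}$ form the graph of $O_4$. Assume that $K$ is neither of these.

Let the \emph{height} $t(a)$ be the number of elements of $A\setminus C$ that precede $a$ in the order $\prec$. It is nondecreasing, and two distinct elements have equal heights exactly when they are linked. In a link the left element comes first, so the heights and sides determine the order. The \emph{length} of a bar is the difference of the heights of its ends. It is positive.

\smallskip
\emph{Nesting.} Suppose that the exit of a bar $I\subset K$ belongs to a link. By (b), this link leads to the entrance of a bar $J$ on the other side. Denote the left one of $I,J$ by $q\to r$ and the right one by $y\to z$. The link is $\{q,y\}$ if $I$ is left, and $\{r,z\}$ if $I$ is right. The other two ends are not linked, since $K$ is not the graph of $O_4$. So (c) gives, respectively,
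$$
t(r)<t(z)<t(y)=t(q)\qquad\text{or}\qquad t(z)=t(r)<t(q)<t(y).
$$
In both cases the exit of $J$ lies, in height, strictly between the ends of $I$. In particular, $J$ is shorter than $I$.

Start from any bar $I_1\subset K$ and repeat this step as long as the current exit is linked. The lengths decrease, so we obtain a finite sequence $I_1,\dots,I_k$ of bars on alternating sides, which we call the \emph{spiral} of $I_1$. The only edge that can leave the spiral is a link at the entrance of $I_1$.

Let $t_0$ be the height of that entrance, and $t_i$ the height of the exit of $I_i$. Then $I_i$ has its entrance at height $t_{i-1}$, and $t_{i+1}$ lies strictly between $t_{i-1}$ and $t_i$. Therefore
\begin{align*}
t_0<t_2<t_4<\dots<t_3<t_1&\quad\text{if $I_1$ is left},\\
t_1<t_3<\dots<t_4<t_2<t_0&\quad\text{if $I_1$ is right}.
\end{align*}
With $I_i$ written as $u_i\to v_i$, these are the orders (\ref{order}). So the spiral of a left bar is the graph of $L_k$ and lies at heights $\ge t_0$. The spiral of a right bar is the graph of $R_k$ and lies at heights $\le t_0$.

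\smallskip
\emph{Case 1: every vertex of $K$ is on a bar.} Take a longest bar $I$ in $K$. By nesting, its entrance is not linked to an exit. If it is not linked at all, then $K$ is the spiral of $I$, that is, the graph of $L_k\#R_0$ or $L_0\#R_l$. Otherwise it is linked to the entrance of a bar on the other side, and $K$ is the union of the two spirals. The spiral of the left bar goes up from this link and that of the right bar goes down. So $K$ is the graph of $L_k\#R_l$.

\smallskip
\emph{Case 2: some vertex of $K$ is on no bar.} Let $S$ consist of this vertex and its arrow, if it has one. Then $S$ is a left vertex $p$, a right vertex $x$, or an arrow $x\to p$ from right to left. In the last case $t(p)<t(x)$, by (a) and because $K$ is not the graph of $O_2$.

By (b), a link at $x$ leads to the entrance of a left bar, whose spiral $L_k$ goes up from the height $t(x)$. Likewise a link at $p$ leads to a spiral $R_l$ going down from $t(p)$. Put $k=0$ or $l=0$ if the link is absent. No edge leaves the union of $S$ and these spirals, so this union is $K$. It is the graph of $P\#R_l$, $L_k\#X$ or $L_k\#H\#R_l$.

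\smallskip
\emph{A model is determined by its graph.} This is clear for the two cycles. In a path, the vertices on no bar show which of $P$, $X$, $H$ is present, if any. Delete them, and also the link between two entrances if there is one. The remaining components are the graphs of $L_k$ and $R_l$. Each has a single unlinked entrance, which is left for $L_k$ and right for $R_l$. This determines $k$ and $l$.
\end{proof}

\subs{End of the proof}
There are finitely many elementary differentials on $A$. By Lemma~\ref{barannikov} there are therefore finitely many classes of weak equivalence.

Let $\d\in\D$ have elementary form $e$. By Lemmas~\ref{rules} and~\ref{components}, each component of $\Gamma(e)$ is the graph of a model. Put the differential of that model on the component, and let $\delta$ be the direct sum. Every link of $A$ is a link of one of these models, so $\delta\in\D$. By Lemma~\ref{recognition} the elementary form of $\delta$ is $e$. Hence $\delta$ is weakly equivalent to $\d$.

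Now let $\delta'\in\D$ be any direct sum of models weakly equivalent to $\d$. Its elementary form is $e$. By Lemma~\ref{recognition}, $\Gamma(e)$ is the disjoint union of the graphs of its summands. These graphs are connected, so they are the components of $\Gamma(e)$. Each component determines its model by Lemma~\ref{components}, and the order-preserving identification with the basis of that model is unique. Hence $\delta'=\delta$.\qed

\subs{Remarks}\label{remarks}
(1) Suppose that in each model the nonzero coefficients are replaced by other fixed nonzero scalars, keeping $\d^2=0$. A rescaling of the basis makes the coefficients on the arrows equal to $1$, since the arrows are disjoint. The proof of Lemma~\ref{recognition} then applies unchanged, and no other step involves the coefficients. So Theorem~\ref{main} holds for every such normalization.

(2) The construction of $\delta$ used only the properties (a)--(c) of $e$. Thus the classes of weak equivalence in a nonempty $\D_{A,B,C}$ correspond bijectively to the elementary differentials for $<$ that have these three properties.

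\begin{thebibliography}{9}

\bibitem{B} S.~A.~Barannikov, \emph{The framed Morse complex and its invariants}, Adv. Soviet Math. \textbf{21} (1994), 93--115.

\bibitem{ELZ} H.~Edelsbrunner, D.~Letscher, A.~Zomorodian, \emph{Topological persistence and simplification}, Discrete Comput. Geom. \textbf{28} (2002), 511--533.

\bibitem{L} F.~Laudenbach, \emph{On an article by S.~A.~Barannikov}, arXiv:1509.03490.

\bibitem{LNV} D.~Le~Peutrec, F.~Nier, C.~Viterbo, \emph{Precise Arrhenius law for $p$-forms: the Witten Laplacian and Morse--Barannikov complex}, Ann. Henri Poincar\'e \textbf{14} (2013), 567--610.

\bibitem{P} P.~E.~Pushkar, \emph{Morse theory on manifolds with boundary~I. Strong Morse function, cellular structures and algebraic simplification of cellular differential}, arXiv:1912.06437.

\end{thebibliography}

\end{document}
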